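\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title{A sum of three squares avoiding a given square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee, and Oh showed that exactly twenty sums of three squares cannot be written without the square $1$, assuming the Generalized Riemann Hypothesis for Dirichlet $L$-functions and for the quadratic twists of an elliptic curve. We prove this without any hypothesis, and we solve the same problem for every square $k^2$. In particular, if $n>1915$ is a sum of three squares and is not divisible by $4$, then for every $k$ it is a sum of three squares different from $k^2$. The bound $1915$ is best possible. As applications, we determine unconditionally the sums of three nonzero triangular, generalized pentagonal, and generalized octagonal numbers.
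\end{abstract}

\maketitle

\section{Introduction}

By Legendre's theorem, the set $\mathcal S_3$ of positive integers that are sums of three squares consists of those not of the form $4^a(8b+7)$. One may ask what is lost when one square is forbidden. For an integer $k\ge0$, let $\mathcal S_3^k$ be the set of positive integers $n$ for which
$$
n=x^2+y^2+z^2,\qquad k^2\notin\{x^2,y^2,z^2\}
$$
has an integer solution. If $n\in\mathcal S_3-\mathcal S_3^k$, we say that $k^2$ is \emph{unavoidable} for $n$.

The case $k=0$ is classical. Grosswald, Calloway, and Calloway \cite{gcc} proved that $\mathcal S_3-\mathcal S_3^0$ is finite up to powers of $4$, and conjectured the list of its elements. Their conjecture follows from the completeness of Euler's list of idoneal numbers, and hence from a suitable zero-free interval for quadratic Dirichlet $L$-functions (see \cite{kani}). Another classical case is that of integers with essentially one representation, all three terms of which are unavoidable. These were determined by Bateman and Grosswald \cite{bg} and Arno \cite{arno}.

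The case $k=1$ was studied by Kim, Lee, and Oh \cite{klo}. They proved that $\mathcal S_3-\mathcal S_3^1$ is finite, and found its elements congruent to $0,\pm1$ modulo $5$. Their main theorem states that
\begin{equation}\label{twenty}
\begin{split}
\mathcal S_3-\mathcal S_3^1=\{&1,2,3,5,6,10,11,14,19,21,26,\\
&30,35,37,42,46,51,91,163,235\},
\end{split}
\end{equation}
under the Generalized Riemann Hypothesis (GRH) for all Dirichlet $L$-functions and for the $L$-functions of all quadratic twists of an elliptic curve of conductor $50$. A proof of the GRH for Dirichlet $L$-functions has recently been announced (see \cite{liu}). That statement does not cover the second half of their hypothesis, and we do not use it.

In this article, we prove \eqref{twenty} unconditionally (Theorem \ref{nonunit}). More generally, we determine $\mathcal S_3-\mathcal S_3^k$ for every $k$ (Theorem \ref{main}). Exactly $77$ integers not divisible by $4$ have an unavoidable square, and the largest of them is
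$$
1915=15^2+3^2+41^2=15^2+13^2+39^2=15^2+27^2+31^2.
$$
The two classical cases above are included, and we claim no novelty for them. We deduce that Legendre's theorem survives the removal of $k^2$ if and only if $k>0$ and the odd part of $k$ is not one of
$$
1,3,5,7,9,11,13,15,21,25.
$$
We also remove the GRH from the results of \cite{klo} on sums of three nonzero polygonal numbers.

Our proof does not use cusp forms. If $k^2$ is unavoidable for a square-free integer $n$, then the class number of $\mathbb Q(\sqrt{-n})$ is at most twice the number of divisors of $n-k^2$. This comparison underlies the ineffective finiteness theorems of \cite{gcc} and \cite[Theorem 2.10]{klo}. We combine it with restrictions on $n-k^2$, uniform in $k$, which come from rational isometries with denominators $3$ and $5$. These isometries are classical, and they are used for $k=1$ in \cite{klo}. Our restrictions bring the problem within the range of the class number theorems of Watkins \cite{w} and Kimura \cite{kim}. The latter is a recent preprint which makes explicit OpenAI's exclusion of Landau--Siegel zeros \cite{oai}. Both theorems rest in part on machine computation. The remaining verifications can be made by hand.

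We write $r_j(n)$ for the number of integer solutions of $x_1^2+\dots+x_j^2=n$, and $\tau(n)$ for the number of positive divisors of $n$. A solution taken up to order and signs is called a \emph{partition} of $n$ into $j$ squares. The number of partitions of $n$ into three squares is denoted by $\nu(n)$. For the classical formulas for $r_2$ and $r_3$ we refer to \cite{g}, and for quadratic fields to \cite{cox}.

\section{Unavoidable squares of square-free integers}

We first state the results on class numbers that we need. In the next two theorems, $-d$ is the discriminant and $h$ is the class number of an imaginary quadratic field.

\begin{thm}[Kimura \cite{kim}]\label{kimura}
We have the following.
\begin{itemize}
\item[(i)] If $d\ge1.61\cdot10^{15}$, then $h>\sqrt d/(540\log d)$.
\item[(ii)] If $h\le2000$, then $d\le1062350083$. If $h\le1000$, then $d\le227932027$.
\end{itemize}
\end{thm}

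\begin{proof}
Part (ii) is Theorem 2 of \cite{kim} and the paragraph following it. By Theorem 1 of \cite{kim}, every real zero $\beta\in(0,1)$ of the $L$-function of a primitive real character of conductor $q\ge e^{35.0131}$ satisfies $(1-\beta)\log q\ge c=0.005965$. Apply Proposition 9 of \cite{kim} with this $c$, and with $T=\log d$, $A=10^6$, and $V=10^4$. Its error parameters satisfy $\varepsilon<7.8\cdot10^{-4}$ and $P<0.011$, and it gives
$$
\pi h=\sqrt d\,L(1,\chi_{-d})\ge(1-\varepsilon)ce^{-P}\frac{\sqrt d}{\log d}>0.00589\frac{\sqrt d}{\log d}.
$$
This implies (i).
\end{proof}

\begin{thm}[Watkins \cite{w}]\label{watkins}
If $h\le100$, then $d\le2383747$. Let $T$ be as in Table \ref{bounds}. If $h\le T$, then $d\le D(T)$. If $T\le24$, $d$ is even, and $h\le2T$, then $d/4\le E(T)$.
\end{thm}

\begin{table}[ht]
\caption{Bounds for discriminants and divisors}\label{bounds}
\begin{tabular}{c|rrrrrrr}
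$T$&6&8&12&16&18&24&32\\ \hline
$D(T)$&3763&6307&17803&34483&48427&111763&166147\\
$E(T)$&2062&3502&8002&16417&55660&115720&\\
$w(T)$&1105&4225&27625&71825&138125&801125&2082925
\end{tabular}
\end{table}

The bounds $D(T)$, $E(18)$, and $E(24)$ come from the largest discriminants in Table 4 of \cite{w}. The other four values of $E(T)$ come from the largest even discriminants in Watkins' complete list, which is also contained in the data of \cite{kim}.

In the last row, $w(T)$ is the least positive integer that has more than $T$ divisors and only prime factors congruent to $1$ modulo $4$. It is found by comparing the integers $5^{e_1}13^{e_2}17^{e_3}\cdots$ with $e_1\ge e_2\ge\cdots$.

For the rest of this section and throughout Section 3, we assume that
\begin{equation}\label{standing}
n\in\mathcal S_3-\mathcal S_3^k,\qquad n\text{ is square-free},\qquad \nu(n)\ge3.
\end{equation}
Let $-d$ and $h$ be the discriminant and the class number of $\mathbb Q(\sqrt{-n})$. Thus $d=n$ if $n\equiv3\Mod8$, and $d=4n$ otherwise. The integer $M=n-k^2$ is a positive sum of two squares, so we may write
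$$
M=2^js^2W,
$$
where all prime factors of $s$ are congruent to $3$ modulo $4$, and all prime factors of $W$ are congruent to $1$ modulo $4$. We put $\tau=\tau(W)$, so that $r_2(M)=4\tau$.

\begin{lem}\label{count}
We have $\nu(n)=\lceil\tau/2\rceil$, and hence $\tau\ge5$. If $d$ is even, then $h\le2\tau$ and $s^2W\le d/4$. If $d$ is odd or $k=0$, then $h\le\tau$ and $s^2W\le d/2$.
\end{lem}

\begin{proof}
Deleting one term $k^2$ is a bijection from the partitions of $n$ into three squares to the $\lceil\tau/2\rceil$ partitions of $M$ into two squares. Every representation of $n$ has an entry $\pm k$. Hence $r_3(n)\le6r_2(M)=24\tau$, and $r_3(n)\le12\tau$ if $k=0$. By Gauss's formula, $r_3(n)=12h$ if $d$ is even, and $r_3(n)=24h$ if $d$ is odd. In the latter case $k$ is odd, so $M$ is even. All the inequalities follow.
\end{proof}

\begin{lem}\label{three}
We have $n\equiv1\Mod3$.
\end{lem}

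\begin{proof}
Call an unordered pair $\{a,b\}$ of integers \emph{admissible} if $a^2+b^2=M$ and $k+a+b\equiv0\Mod3$. For such a pair,
$$
n=\Big(\frac{k-2a-2b}3\Big)^2+\Big(\frac{a-2k-2b}3\Big)^2+\Big(\frac{b-2k-2a}3\Big)^2
$$
is an integral representation, so one of its entries is $\pm k$. After interchanging $a$ and $b$ if necessary, the pair is of one of the following types:
$$
\begin{array}{lll}
\text{(A)}&a+b=-k,&2n=3k^2+(a-b)^2;\\
\text{(B)}&a+b=2k,&n=3k^2+2(a-k)^2;\\
\text{(C)}&a-2b=-k,&n=3b^2+2(b-k)^2;\\
\text{(D)}&a-2b=5k,&n=6k^2+5(b+2k)^2.
\end{array}
$$
Each of (A) and (B) accounts for at most one pair, and each of (C) and (D) for at most two. We make two observations.

First, if there are two pairs of type (C), then there is none of type (A) or (B). Indeed, $5b^2-4kb+2k^2-n$ then has two integer roots $b$, so $5$ divides $k$ and $n$. The formula for $n$ in (A) or (B) would give $25\mid n$.

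Second, the types (A), (B), and (D) cannot all occur. For (A) shows that $n$ is even, (B) then shows that $k$ is even, and (D) then gives $4\mid n$.

It follows that there are at most four admissible pairs. If $n\equiv2\Mod3$, then exactly one of $k,a,b$ is divisible by $3$. So half of the $4\tau$ solutions of $a^2+b^2=M$ satisfy $k+a+b\equiv0\Mod3$, and these have $a\ne b$. This gives $\tau\ge5$ admissible pairs, a contradiction.

Now suppose that $3\mid n$. Since $9\nmid n$, no entry of a representation is divisible by $3$. The admissible pairs are those with $a\equiv b\equiv k\Mod3$, and there are $\nu(n)\ge3$ of them. Types (B) and (C) give $n\equiv3\Mod9$, whereas (A) and (D) give $n\equiv6\Mod9$. By the first observation, there are exactly three pairs, one of type (A) and two of type (D). Hence $n$ is even and $\tau\le6$, so $n\le2062$ by Lemma \ref{count} and Theorem \ref{watkins}.

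By (D), we have $n=6k^2+5u^2$ with $u>0$ and $6\mid u$. By (A), the integer $(2n-3k^2)/9=k^2+10(u/3)^2$ is a square. Reducing modulo $3$, we get $18\mid u$. Therefore $u=18$, $k\le8$, and $k^2+360$ is a square. This forces $k=1$ and $M=1625$, which contradicts $\tau\le6$.
\end{proof}

From now on, we write $W=5^eW'$ with $5\nmid W'$. Since $n$ is square-free, $e\ge2$ implies $5\nmid k$.

\begin{lem}\label{five}
Assume that $e\ge1$ and $5\nmid k$. If $M=a^2+b^2$ with $a,b>0$ and $5\nmid ab$, then
\begin{equation}\label{options}
\{a,b\}\cap\{k/3,\ k/2,\ k,\ 2k,\ 3k\}\ne\emptyset.
\end{equation}
Moreover, $W'$ is square-free and has at most two prime factors. It has at most one if $M$ is even, and none if $4\mid M$.
\end{lem}

\begin{proof}
Since $a^2\equiv-b^2\Mod5$, we may interchange $a,b$ and change the sign of $a$ so that $a\equiv2k\Mod5$. Then
$$
n=\Big(\frac{3k-4a}5\Big)^2+\Big(\frac{4k+3a}5\Big)^2+b^2
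$$
is an integral representation. It has an entry $\pm k$, so $b=k$ or $a\in\{-k/2,2k,k/3,-3k\}$. This proves \eqref{options}.

The number of partitions of $M$ into two squares prime to $5$ is
$$
\tfrac18\big(r_2(M)-r_2(M/25)\big)=\tau(W'),
$$
where $r_2(M/25)=0$ if $e=1$. One entry determines such a partition, so $\tau(W')\le5$. If $p^2\mid W'$ for a prime $p$, then by the same count $M/p^2$ has a partition prime to $5$. Multiplying it by $p$ and using \eqref{options}, we get $p\mid k$, and so $p^2\mid n$. Hence $W'$ is square-free, with at most two prime factors.

If $M\equiv2\Mod4$, then $a$ and $b$ are odd. At most three of the five numbers in \eqref{options} are odd integers, so $\tau(W')\le3$. If $4\mid M$, then $a$ and $b$ are even and $k$ is odd. Only $2k$ can then occur, so $\tau(W')=1$.
\end{proof}

\section{When $n$ has at least three partitions}

In this section, we find all pairs $(n,k)$ satisfying \eqref{standing}.

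\begin{lem}\label{hundred}
We have $h\le100$.
\end{lem}

\begin{proof}
We claim that $\tau^6<1800W$. The quotient $\tau^6/W$ is the product of $(i+1)^6/p^i$ over the prime powers $p^i$ exactly dividing $W$. For $p\ge13$ this factor is at most $\max(1,64/p)$, and for $p=5$ it is less than $33$. If $e\le1$, then
$$
\frac{\tau^6}W\le\frac{64^8}{5\cdot13\cdot17\cdot29\cdot37\cdot41\cdot53\cdot61}<1800.
$$
If $e\ge2$, then Lemma \ref{five} gives $\tau^6/W<33\cdot64^2/(13\cdot17)<1800$. This proves the claim. By Lemma \ref{count}, we obtain
\begin{equation}\label{sixth}
h^6<28800\,d,\qquad\text{and}\qquad h^6<900\,d\ \text{ if $d$ is odd or $k=0$}.
\end{equation}

If $h>2000$, then $d>2.2\cdot10^{15}$ by \eqref{sixth}. Theorem \ref{kimura}(i) and \eqref{sixth} then give $d^{1/3}<3000\log d$, which is false in this range. Hence $h\le2000$, and $d\le1062350083$. Now \eqref{sixth} gives $h<1000$, so $d\le227932027$.

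Suppose that $h>100$. By \eqref{sixth}, $d$ is even and $k>0$. Therefore
$$
\tau\ge51\qquad\text{and}\qquad W<n\le56983006.
$$
If $e\ge2$, then $\tau\le4(e+1)$ by Lemma \ref{five}, so $W\ge5^{12}>n$. Thus $e\le1$. Since $13^7>n$, the integer $W'$ has at most six prime factors, counted with multiplicity. If $e=0$, then $\tau\ge51$ requires six distinct primes, whose product exceeds $n$. Hence $e=1$, $\tau(W')\ge26$, and $W'\le11396601$. If $W'$ had at most four distinct prime factors, its exponents would be $(2,2,2)$, $(3,1,1,1)$, or $(2,2,1,1)$, and then $W'>4\cdot10^7$. So it has at least five, and the only possibility is
$$
M=W=5\cdot13\cdot17\cdot29\cdot37\cdot41=48612265.
$$

In this case $h\le128$. Lemmas \ref{three} and \ref{five} show that $15\mid k$, and we have $0<k<2900<15\cdot13\cdot17$. So at most one of the primes $13,17,29,37,41$ divides $k$. Such a prime ramifies in $\mathbb Q(\sqrt{-n})$. The others split, because $-n\equiv-k^2$ is a nonzero square modulo each of them. The primes $2$ and $5$ ramify.

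Consider the primitive ideals whose norm is a product of at most two of the five primes above, with repetition allowed. There are at least $1+9+40=50$ of them, and at most six have norm $37\cdot41$ or $41^2$. The others have norm at most $37^2$. Multiplying these by the ideals of norm $1$, $2$, and $5$, we obtain at least $132$ primitive ideals of norm at most $5\cdot37^2<\sqrt n=\sqrt d/2$. They correspond to distinct reduced forms, so $h\ge132$. This is a contradiction.
\end{proof}

\begin{lem}\label{shortlist}
We have $\tau\le12$. Let $T$ be the least of $6,8,12$ with $\tau\le T$. Then
\begin{equation}\label{range}
n\le D(T)\ \text{ if }n\equiv3\Mod8,\qquad n\le E(T)\ \text{ otherwise},
\end{equation}
and $W$ is one of the following:
$$
\begin{array}{ll}
T=6:&625,\ 845,\ 1445,\ 25q\quad(q=13,17,29,37,41,53,61,73);\\
T=8:&1625,\ 2125,\ 1105,\ 1885,\ 2405,\ 2465,\ 2665,\ 3145,\ 3445,\ 3485;\\
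T=12:&4225,\ 5525,\ 7225,\ 8125.
\end{array}
$$
Furthermore, $M=2^jW\equiv1\Mod3$ and $3\mid k$.
\end{lem}

\begin{proof}
By Lemma \ref{hundred}, we have $d\le2383747$. An inequality $W<w(T)$ implies $\tau\le T$. By Lemma \ref{count} and Theorem \ref{watkins}, this in turn implies $s^2W\le D(T)/2$ for odd $d$, and $s^2W\le E(T)$ for even $d$. For odd $d$, we get successively
$$
W\le1191873<w(32),\quad W\le83073<w(18),\quad W\le24213<w(12).
$$
For even $d$, we start from $W\le595936<w(24)$ and get successively
$$
W\le115720<w(18),\quad W\le55660<w(16),\quad W\le16417<w(12).
$$
Thus $\tau\le12$, and \eqref{range} follows.

For $T=6,8,12$, we now have $s^2W\le2062,\ 3502,\ 8901$, respectively. The list consists of all $W$ in these ranges with $5\le\tau\le6$, $7\le\tau\le8$, and $9\le\tau\le12$, respectively. In each case $9W$ exceeds the bound, so $s=1$. Finally, $k^2+M\equiv1\Mod3$ by Lemma \ref{three}, and $3\nmid M$. This gives the last assertion.
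\end{proof}

\begin{thm}\label{many}
The pairs $(n,k)$ satisfying \eqref{standing} are $(334,3)$ and $(1915,15)$.
\end{thm}

\begin{proof}
Every $W$ in Lemma \ref{shortlist} is divisible by $5$. When applying \eqref{range}, note that $n\equiv3\Mod8$ if and only if $M=2W$ and $k$ is odd.

First, assume that $5\nmid k$. Lemma \ref{five} excludes $W=845,1445,4225$, and $7225$. If $W=625$, then $M=625$ by \eqref{range} and the congruence $M\equiv1\Mod3$. In all other cases $4\nmid M$ by Lemma \ref{five}, so this congruence determines $M\in\{W,2W\}$. For $W=2405,2465,3485$, and $5525$ it gives $M=2W$, contrary to Lemma \ref{five}. For $W=8125$ it gives $M=W$, contrary to \eqref{range}.

The remaining values of $M$ are listed below. For each, we give one or two solutions of $a^2+b^2=M$ prime to $5$, and all multiples $k$ of $3$ satisfying \eqref{options} for those solutions.
$$
\begin{array}{r|l|l||r|l|l}
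M&(a,b)&k&M&(a,b)&k\\ \hline
325&(1,18),(6,17)&3,6,18&1885&(6,43),(11,42)&\text{none}\\
625&(7,24)&12,21,24,48,72&2050&(23,39),(31,33)&\text{none}\\
850&(3,29),(11,27)&9&2125&(3,46),(19,42)&\text{none}\\
925&(14,27),(21,22)&42&2650&(7,51),(21,47)&21\\
1105&(4,33),(9,32)&\text{none}&2665&(8,51),(27,44)&\text{none}\\
1450&(9,37),(19,33)&\text{none}&3145&(21,52),(29,48)&\text{none}\\
1525&(2,39),(9,38)&\text{none}&3250&(1,57),(21,53)&\text{none}\\
1825&(12,41),(23,36)&12,36&3445&(9,58),(14,57)&\text{none}
\end{array}
$$
Among the resulting integers $n=M+k^2$, the integers $361$ and $931$ are not square-free, and $2689,2929,3121,5809$ violate \eqref{range}. There remain $(n,k)=(334,3)$ and the six pairs in the first block of Table \ref{witness}.

Next, assume that $5\mid k$. Then $15\mid k$ and $25\nmid W$. If $k=0$, then $W$ is square-free, so $h\le\tau=8$. Hence $4n\le6307$, and $n=1105$. If $k>0$, then Lemma \ref{shortlist} leaves only the following:
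$$
\begin{array}{c|c|c|c|c|c|c|c|c}
M&1690&2890&1105&1885&2665&3145&4810&4930\\ \hline
k&15,45&15&15,30,45&15,30&15&15&15&15
\end{array}
$$
So $(n,k)$ is $(1915,15)$ or one of the twelve pairs in the last two blocks of Table \ref{witness}.

\begin{table}[ht]
\caption{Solutions of $n=x^2+y^2+z^2$ avoiding $k^2$}\label{witness}
\begin{tabular}{rrl|rrl|rrl}
$n$&$k$&$x,y,z$&$n$&$k$&$x,y,z$&$n$&$k$&$x,y,z$\\ \hline
649&18&3, 8, 24&1105&0&6, 13, 30&3115&15&3, 9, 55\\
769&12&2, 6, 27&1330&15&3, 5, 36&3130&45&0, 23, 51\\
1066&21&0, 15, 29&2005&30&0, 18, 41&3370&15&0, 11, 57\\
1201&24&3, 6, 34&2110&15&6, 7, 45&3715&45&3, 15, 59\\
1969&12&3, 14, 42&2785&30&0, 9, 52&5035&15&9, 27, 65\\
3091&21&15, 29, 45&2890&15&0, 17, 51&5155&15&27, 45, 49
\end{tabular}
\end{table}

Table \ref{witness} shows that $n\in\mathcal S_3^k$ for all eighteen of its pairs. On the other hand, the partitions of $334$ are $(1,3,18)$, $(3,6,17)$, $(3,10,15)$, and those of $1915$ are $(3,15,41)$, $(13,15,39)$, $(15,27,31)$. So these two pairs satisfy \eqref{standing}.
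\end{proof}

\section{Representations of integers avoiding a given square}

We now drop the assumption \eqref{standing}. By Bateman and Grosswald \cite{bg} and Arno \cite{arno}, the integers $n$ with $4\nmid n$ and $\nu(n)=1$ are the $33$ integers in Table \ref{unique}.

\begin{table}[ht]
\caption{Integers with one partition}\label{unique}
\begin{tabular}{rl|rl|rl|rl}
1&(0,0,1)&19&(1,3,3)&58&(0,3,7)&163&(1,9,9)\\
2&(0,1,1)&21&(1,2,4)&67&(3,3,7)&190&(3,9,10)\\
3&(1,1,1)&22&(2,3,3)&70&(3,5,6)&235&(1,3,15)\\
5&(0,1,2)&30&(1,2,5)&78&(2,5,7)&253&(3,10,12)\\
6&(1,1,2)&35&(1,3,5)&91&(1,3,9)&403&(3,13,15)\\
10&(0,1,3)&37&(0,1,6)&93&(2,5,8)&427&(9,11,15)\\
11&(1,1,3)&42&(1,4,5)&115&(3,5,9)&&\\
13&(0,2,3)&43&(3,3,5)&133&(4,6,9)&&\\
14&(1,2,3)&46&(1,3,6)&142&(5,6,9)&&
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Integers with several partitions, all containing $k^2$}\label{several}
\begin{tabular}{r|l}
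$k$&$n$\\ \hline
0&25, 85, 130\\
1&26, 51\\
2&29, 69\\
3&34, 59, 94, 109, 139, 154, 214, 259, 298, 334, 379, 763\\
4&141\\
5&75, 155, 195, 210, 330, 435, 555, 1555\\
6&61, 301, 478\\
7&499\\
9&106, 211, 331\\
10&165\\
15&310, 355, 595, 667, 955, 1915\\
21&883\\
25&795
\end{tabular}
\end{table}

\begin{lem}\label{two}
Let $n$ be square-free with $\nu(n)=2$. Then $k^2$ is unavoidable for $n$ if and only if $(n,k)$ appears in Table \ref{several}.
\end{lem}

\begin{proof}
We have $r_3(n)\le96$. By Gauss's formula, the class number of $\mathbb Q(\sqrt{-n})$ is at most $4$ if $n\equiv3\Mod8$, and at most $8$ otherwise. By \cite{arno,w}, we have $n\le1555$ in the first case and $4n\le6307$ in the second. Writing down the partitions of the integers in these class number lists, we find $94$ square-free integers with $\nu(n)=2$. For the following $54$, the two partitions have no common term:
\begin{gather*}
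17,33,38,53,57,62,73,77,82,83,97,102,105,107,118,123,\\
138,157,158,177,187,193,202,203,213,217,238,262,267,\\
273,277,282,283,307,322,345,357,358,382,385,397,462,\\
483,547,553,598,643,658,715,742,862,907,1027,1435.
\end{gather*}
The other $40$ are the integers in Table \ref{several} different from $25,75,334$, and $1915$. For each of these, $n-k^2$ has two partitions into two squares, so both partitions of $n$ contain $k^2$. Two distinct partitions cannot share a second term.
\end{proof}

\begin{lem}\label{squarefactor}
Let $n\in\mathcal S_3$ be neither square-free nor divisible by $4$. Then $k^2$ is unavoidable for $n$ if and only if $(n,k)=(25,0)$ or $(75,5)$.
\end{lem}

\begin{proof}
The partitions of $25$ are $(0,0,5)$ and $(0,3,4)$, and those of $75$ are $(1,5,7)$ and $(5,5,5)$. This proves one direction.

Suppose that $k^2$ is unavoidable for $n$. If $f^2\mid n$, then $n/f^2\in\mathcal S_3$. Multiplying its representations by $f$, we see that
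\begin{equation}\label{descent}
f\mid k,\quad\text{and $(k/f)^2$ is unavoidable for $n/f^2$.}
\end{equation}

First, let $n=p^2n_0$, where $p$ is an odd prime and $n_0$ is square-free. Put $k_0=k/p$ and $M_0=n_0-k_0^2$. Let $\chi=\big(\frac{-n_0}p\big)$, and let $\kappa=6$ if $k>0$ and $\kappa=3$ if $k=0$. We have the classical formula $r_3(n)=(p+1-\chi)r_3(n_0)$ (see \cite{hs}). A representation of $n$ that is not divisible by $p$ has exactly one entry divisible by $p$, and this entry is $\pm k$. Counting these representations gives
$$
(p-\chi)r_3(n_0)=\kappa\big(r_2(p^2M_0)-r_2(M_0)\big).
$$
The left side is positive, so $M_0>0$ and $p\equiv1\Mod4$. If $p^i$ exactly divides $M_0$, then the right side equals $2\kappa r_2(M_0)/(i+1)$. Also $\kappa r_2(M_0)=\mu r_3(n_0)$, where $\mu\le3$ is the average number of entries $\pm k_0$ in a representation of $n_0$. Hence
$$
4\le p-\chi=\frac{2\mu}{i+1}.
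$$
It follows that $p=5$, $i=0$, and $\mu\ge2$.

If $n_0=3k_0^2$, then $(n,k)=(75,5)$. Otherwise $\mu=2$ and $\chi=1$, and the only partition of $n_0$ has the form $k_0^2+k_0^2+c^2$. If $5\nmid k_0$, then $i=0$ gives $c^2\equiv0$ or $k_0^2\Mod5$. This makes $n_0\equiv\pm2\Mod5$, contrary to $\chi=1$. So $5\mid k_0$, and Table \ref{unique} shows that $(n_0,k_0)=(1,0)$.

In general, write $n=f^2n_0$ with $n_0$ square-free. By \eqref{descent} and the case just treated, $f$ is a power of $5$, and $(n,k)=(f^2,0)$ or $(3f^2,f)$. Since
$$
625=12^2+15^2+16^2\qquad\text{and}\qquad1875=1^2+5^2+43^2,
$$
another application of \eqref{descent} gives $f=5$.
\end{proof}

\begin{thm}\label{main}
Let $k\ge0$, and let $n=4^an_0\in\mathcal S_3$ with $4\nmid n_0$. Then $n$ fails to be a sum of three squares different from $k^2$ if and only if $k=2^ak_0$, where
\begin{itemize}
\item[(i)] $n_0$ appears in Table \ref{unique} and $k_0$ is an entry of its partition, or
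\item[(ii)] $(n_0,k_0)$ appears in Table \ref{several}.
\end{itemize}
In particular, if $n_0>1915$, then $n\in\mathcal S_3^k$ for every $k$.
\end{thm}

\begin{proof}
The representations of $n$ are $2^a$ times those of $n_0$, so we may assume that $a=0$. If $n$ is not square-free, we apply Lemma \ref{squarefactor}. Otherwise we apply Table \ref{unique}, Lemma \ref{two}, or Theorem \ref{many}, according as $\nu(n)=1$, $\nu(n)=2$, or $\nu(n)\ge3$.
\end{proof}

Taking $k=1$, we obtain Theorem 3.9 of \cite{klo} without the GRH.

\begin{thm}\label{nonunit}
The integers in $\mathcal S_3$ that are not sums of three nonunit squares are exactly
$$
1,2,3,5,6,10,11,14,19,21,26,30,35,37,42,46,51,91,163,235.
$$
\end{thm}

\begin{proof}
In Theorem \ref{main} we must have $a=0$. Table \ref{several} gives $26$ and $51$, and Table \ref{unique} gives the other eighteen integers.
\end{proof}

\begin{cor}\label{removal}
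We have $\mathcal S_3^k=\mathcal S_3$ if and only if $k>0$ and the odd part of $k$ is not one of $1,3,5,7,9,11,13,15,21,25$.
\end{cor}

\begin{proof}
The values of $k_0$ occurring in Theorem \ref{main} are $0,1,2,\dots,13,15,21$, and $25$.
\end{proof}

\section{Sums of three polygonal numbers}

The generalized $m$-gonal numbers are the integers $((m-2)x^2-(m-4)x)/2$ with $x\in\mathbb Z$. The next theorem was obtained in \cite{klo} under the GRH, and we follow the deduction given there.

\begin{thm}
Let $n$ be a positive integer.
\begin{itemize}
\item[(i)] It is a sum of three nonzero triangular numbers if and only if $n\notin\{1,2,4,6,11,20,29\}$.
\item[(ii)] It is a sum of three nonzero generalized pentagonal numbers if and only if $n\ge3$.
\item[(iii)] It is a sum of three nonzero generalized octagonal numbers if and only if $3n+3\in\mathcal S_3$ and $n\notin\{1,2,5,6,8,9,13,16,41\}$.
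\end{itemize}
\end{thm}

\begin{proof}
The representation in (i) exists if and only if $8n+3\in\mathcal S_3^1$, so (i) follows from Theorem \ref{nonunit}.

Put $N=24n+3$ in (ii) and $N=3n+3$ in (iii). After completing squares, the required representation becomes one of $N$ as a sum of three nonunit squares prime to $3$. If $9\nmid N$, then every representation of $N$ has entries prime to $3$. By Theorem \ref{nonunit}, the exceptions $N>3$ in $\mathcal S_3$ are then $6,21,30,42$, and $51$.

For the multiples of $9$ we use Theorem 4.2 of \cite{klo}, which is unconditional. It says that $9t$ is a sum of three nonunit squares prime to $3$ whenever $t\in\mathcal S_3-\{1,2,3,14\}$. By inspection, $9,18,27$, and $126$ have no such representation. Solving for $n$ gives (ii) and (iii).
\end{proof}

We can also decide which triangular numbers are needed in Gauss's theorem.

\begin{thm}
Let $t$ be a triangular number. Every integer $n>239$ is a sum of three triangular numbers different from $t$. The same holds for every $n\ge0$ if and only if
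$$
t\notin\{0,1,3,6,10,15,21,28,55,78\}.
$$
\end{thm}

\begin{proof}
Write $8t+1=k^2$ with $k>0$. The required representation exists if and only if $8n+3\in\mathcal S_3^k$. Since $8\cdot239+3=1915$, the first assertion follows from Theorem \ref{main}. The ten values of $t$ correspond to the ten odd integers $k$ in Corollary \ref{removal}. For each of them, $k^2$ is unavoidable for one of $11,35,67,403,427,795,883$, all of which are congruent to $3$ modulo $8$.
\end{proof}

\begin{rmk}
The GRH is also used in Theorem 3.2 and Corollary 3.4 of \cite{klo}, which concern two ternary forms of determinant $625$ and sums of three generalized heptagonal numbers. Those statements require a representation in prescribed residue classes modulo $5$. Our argument does not remove the hypothesis from them.
\end{rmk}

\end{document}
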